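\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\wi}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\var}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
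\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Invariant Bergman kernels and a quadratic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Zhang on the full
off-diagonal expansion of the $G$-invariant Bergman kernel of the
spin$^c$ Dirac operator on a compact symplectic manifold. The spectral
gap gives an a priori bound for the kernel. The relations $DP=0$ and
$P^2=P$ then combine into one quadratic equation, whose linear part is a
fixed invertible operator on Euclidean space, and the expansion follows
by induction. The non-equivariant expansion is not assumed. The
remainder estimate is somewhat sharper than the original one. We also
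explain geometrically the coefficient which contains the scalar
curvature of the reduction.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}\label{s0}

The asymptotic study of Bergman kernels for high powers of a positive
line bundle goes back to Tian \cite{T}, and the diagonal expansion to
Catlin \cite{Ca} and Zelditch \cite{Ze}. Dai, Liu and Ma \cite{DLM}
obtained the full off-diagonal expansion for the spin$^c$ Dirac operator
of a symplectic manifold. Ma and Zhang \cite{MZ} extended it to the part
of the kernel which is invariant under a Hamiltonian group action. Our
aim is to deduce their theorem directly from the spectral gap. The
expansion of \cite{DLM} is recovered as the case of the trivial group.

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension
$2n$. Let $(L,h^L,\nabla^L)$ and $(E,h^E,\nabla^E)$ be a Hermitian line
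bundle and a Hermitian vector bundle with Hermitian connections, such
that $\frac{\ii}{2\pi}R^L=\omega$. Let $g^{TX}$ be a Riemannian metric
with scalar curvature $r^X$, and write
$\omega=g^{TX}(\bJ\,\cdot,\cdot)$. Let $J$ be an almost complex
structure preserving $g^{TX}$ and $\omega$, with $\omega(\cdot,J\cdot)>0$.
Put
\[
\bE=\Lambda(T^{*(0,1)}X)\otimes E,\qquad E_p=L^p\otimes\bE .
\]
The exterior algebra carries the Clifford connection
$\nabla^{\rm Cliff}$, and $R^{\det}$ is the curvature of
$\det T^{(1,0)}X$. Let $D_p$ be the spin$^c$ Dirac operator on $E_p$.

A compact connected Lie group $G$ of dimension $n_0$ acts on $X$, $L$,
$E$ and preserves all these data. For an equivariant bundle $F$ with
connection and $\xi\in\kg$, put $\mu^F(\xi)=\nabla^F_{\xi^X}-L_\xi$. The
moment map $\mu$ is given by $\mu^L=2\pi\ii\,\mu$, and satisfies
$d\mu(\xi)=i_{\xi^X}\omega$. We fix an invariant Euclidean norm on
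$\kg^*$. Let $P^G_p(x,x')$ be the kernel, with respect to $dv_X(x')$, of
the orthogonal projection $P^G_p$ onto $(\Ker D_p)^G$.

The first result is an exponential form of \cite[Theorem 0.1]{MZ}.

\begin{thm}\label{t0.1}
There is $c>0$ such that for every $m\in\bN$ there is $C>0$ with
\begin{equation}\label{0.1}
|P^G_p(x,x')|_{\cC^m}\le C p^{n+\frac m2}
e^{-c\sqrt p\,(d^X(Gx,x')+|\mu(x)|+|\mu(x')|)}
\end{equation}
for all $p\ge1$ and $x,x'\in X$.
\end{thm}

Suppose that $G$ acts freely on $M=\mu^{-1}(0)$, hence on the closure of
an invariant neighborhood $U$ of $M$. Give $B=U/G$ the quotient metric,
with curvature $R^{TB}$. The reduction $X_G=M/G$ is a submanifold of $B$,
with normal bundle $N_G$ and second fundamental form $A$. An equivariant
bundle $F$ descends to a bundle $F_B$ on $B$, whose connection is
differentiation along horizontal lifts. We regard $P^G_p$ on $U\times U$
as a kernel on $B\times B$. Put $h(x)=\vol(Gx)^{1/2}$.

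For $x_0\in X_G$, write $Z\in T_{x_0}B$ as $Z^0+Z^\perp$ with
$Z^0\in T_{x_0}X_G$ and $Z^\perp\in N_{G,x_0}$. We use the chart
\[
\Psi(Z)=\exp^B_{\exp^{X_G}_{x_0}(Z^0)}(\tau_{Z^0}Z^\perp),
\]
where $\tau_{Z^0}$ is parallel transport in $N_G$ along the geodesic of
$X_G$. In this chart, bundles are trivialized by parallel transport along
the rays $u\mapsto uZ$, and $dv_B=\kappa(Z)\,dZ$. Let
$I_{\bC\otimes E_B}$ be the projection of $\bE_B$ onto its part of degree
zero. Set
\begin{align}
P(Z,Z')&=2^{\frac{n_0}2}\exp\Big(-\frac\pi2|Z^0-Z'^0|^2
-\pi\ii\langle JZ^0,Z'^0\rangle-\pi|Z^\perp|^2-\pi|Z'^\perp|^2\Big),
\label{0.2}\\
\rho(Z,Z')&=|Z^0-Z'^0|+|Z^\perp|+|Z'^\perp|.\label{0.3}
\end{align}
We write $|\cdot|_{\cC^{m'}(X_G)}$ for the $\cC^{m'}$-norm with respect to
$x_0$. The main theorem is the following.

\begin{thm}\label{t0.2}
Suppose that $G$ acts freely on $M$ and that $\bJ=J$ on $M$. There are
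polynomials $\mQ_r(Z,Z')$ with values in $\End(\bE_B)_{x_0}$, of the
parity of $r$, with $\mQ_0=I_{\bC\otimes E_B}$, which have the following
properties.

{\rm (i)} The coefficients of $\mQ_r$ are universal polynomials in
$h(x_0)^{-1}$ and in the derivatives at $x_0$ of
\[
\begin{array}{ll}
A,\ R^{TB},\ R^{{\rm Cliff}_B},\ R^{E_B},\ \mu^E,\ \mu^{\rm Cliff}
&\text{of order}\le r-1,\\
r^X,\ R^{\det},\ R^E&\text{of order}\le r-2,\\
h,\ R^L,\ R^{L_B}&\text{of order}\le r,\\
\mu&\text{of order}\le r+1.
\end{array}
\]

{\rm (ii)} Put $P^{(r)}=\mQ_rP$. There are $\var_0,c>0$ such that for all
$k,m,m'\in\bN$ there is $C>0$ for which
\begin{multline}\label{0.4}
\Big|\partial^\alpha_{Z,Z'}\Big(p^{-n+\frac{n_0}2}
(h\kappa^{\frac12})(Z)\,(h\kappa^{\frac12})(Z')\,P^G_p(\Psi(Z),\Psi(Z'))\\
-\sum_{r=0}^kp^{-\frac r2}P^{(r)}(\sqrt pZ,\sqrt pZ')\Big)
\Big|_{\cC^{m'}(X_G)}\\
\le Cp^{-\frac{k+1-m}2}\big(1+\sqrt p|Z^0|+\sqrt p|Z'^0|\big)^{2(k+m'+1)+m}
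e^{-c\sqrt p\,\rho(Z,Z')}
\end{multline}
whenever $p\ge1$, $x_0\in X_G$, $|Z|,|Z'|\le\var_0$ and $|\alpha|\le m$.

{\rm (iii)} Let $g^{TX},h^L,\nabla^L,h^E,\nabla^E,J$ range over a set of
data as above, possibly depending smoothly on a parameter $s$. Suppose
that the metrics are bounded below, and that the derivatives of the data
of total order at most
\[
\ell=\max(k,m)+m'+5,
\]
of which at most $m'$ are in $s$, are bounded. Then \eqref{0.4} holds for
$p\ge p_0$, with $p_0,\var_0,c,C$ depending only on these bounds, and the
$\cC^{m'}$-norm may include the derivatives in $s$.
\end{thm}

\begin{rem}\label{r0.3}
Theorem \ref{t0.2} contains \cite[Theorem 0.2]{MZ}. There the left side
carries a weight $(1+\sqrt p|Z^\perp|+\sqrt p|Z'^\perp|)^{m''}$, and the
right side decays exponentially in $\sqrt p|Z-Z'|$. Both features follow
from \eqref{0.4}, since $\rho\ge|Z^\perp|+|Z'^\perp|$ and
$\rho\ge|Z-Z'|$. Moreover, \cite{MZ} has the larger exponent
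$2(n+k+m'+2)+m$ and an additional term $O(p^{-\infty})$, and its
uniformity statement uses $2n+k+m+m'+3\ge\ell$ derivatives. The factor
$h^{-1}$ in (i) is implicit in \cite{MZ}. For families in which $\omega$
varies as well, see Remark \ref{r3.7}.
\end{rem}

Here is the idea. Let $\mP_t$ be the kernel $P^G_p$, cut off to the chart
and dilated by $t=1/\sqrt p$. Let $\cL_0+V_t$ be the dilated form of
$t^2D_p^2$, and let $\mP_0$ be the projection onto $\Ker\cL_0$. Up to
negligible errors, $\mP_t$ is an idempotent which is annihilated by
$\cL_0+V_t$ on both sides. Therefore $S=\mP_t-\mP_0$ satisfies
\begin{equation}\label{0.5}
\cL_0S+S\cL_0+\mP_0S\mP_0\equiv-V_t\mP_t-\mP_tV_t-\mP_0S^2\mP_0 .
\end{equation}
The operator on the left does not depend on $t$ or on the geometry, and
it is at least $1$ on Hilbert--Schmidt operators. The spectral gap shows
that $S=O(t)$. After that, each use of \eqref{0.5} gains one power of $t$.

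The proofs in \cite{DLM}, \cite{MZ} and \cite[Chapter 4]{MM07}, and
Kordyukov's proof for the Bochner Laplacian \cite{Ko}, localize by finite
propagation speed and extend the geometry to a non-compact space while
keeping the gap. They then estimate all $t$-derivatives of powers of a
resolvent, using iterated commutators in a family of Sobolev spaces. In
\cite{MZ} one also deforms $D_p^2$ by the Casimir operator, solves a
Dirichlet problem, and passes through the heat kernel. We need none of
these steps. A second approach averages a known non-equivariant expansion
over $G$. It has been carried out in integrable settings by Paoletti
\cite{Pa}, Hsiao and Huang \cite{HH} and, for circle actions, Ioos
\cite{Io}. For K\"ahler manifolds without group action, direct proofs are
given in \cite{BBS} and \cite{HKSX}.

Several of our ingredients are borrowed. The rescaled operator and its
limit are those of \cite{MZ}; we derive them again below. Exponential
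weights go back to Combes--Thomas \cite{CT} and Agmon \cite{Ag}, and were
applied to Bergman kernels in \cite{Ko} and \cite{KMM}. Localization by
$|\mu|^2$ is basic in \cite{TZ} and \cite{MZ}. In adiabatic theory it is
standard to determine a formal projection from idempotency and a
commutation relation; see Nenciu \cite{Ne}, and \cite{BFRV} for magnetic
operators. Charles \cite{Ch20} constructs projections inside an algebra
of kernels with Gaussian expansions. What we add is the use of
\eqref{0.5} as an estimate for the true kernel.

Theorem \ref{t0.2} and parity show that
\begin{equation}\label{0.6}
\mathscr I_p(x_0)=\int_{Z\in N_{G,x_0},\,|Z|\le\var_0}
(h^2\kappa)(Z)\,P^G_p(\Psi(Z),\Psi(Z))\,dZ
\end{equation}
has an expansion $p^{n-n_0}\sum_r\Phi_rp^{-r}$, where
$\Phi_r=\int_{N_G}P^{(2r)}(Z,Z)\,dZ$. The second main result of
\cite{MZ}, its Theorem 0.6, computes $\Phi_1$ in the K\"ahler case. We
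deduce the formula from the classical non-equivariant coefficient. Let
$\wi h=h|_{X_G}$, let $\Delta_{X_G}$ be the non-negative Laplacian, and
let $\{w_j\}$ be an orthonormal basis of $T^{(1,0)}X_G$.

\begin{thm}\label{t0.4}
Suppose in addition that $X$ is K\"ahler, that $\bJ=J$, and that $L$, $E$
are holomorphic with their Chern connections. Then
\begin{equation}\label{0.7}
\Phi_1=\frac1{8\pi}r^{X_G}+\frac3{4\pi}\Delta_{X_G}\log\wi h
+\frac1{2\pi}R^{E_G}(w_j,\overline w_j).
\end{equation}
\end{thm}

Section \ref{s1} contains the a priori estimates and the proof of Theorem
\ref{t0.1}. In Section \ref{s2} we rescale the operator and the kernel.
Theorem \ref{t0.2} is proved in Section \ref{s3}, and Theorem \ref{t0.4}
in Section \ref{s4}.

\smallskip\noindent
Notation: $t=1/\sqrt p$ and $N=2n-n_0=\dim B$. Repeated indices are
summed. The integers $k,m,m'$ are fixed, and $\gamma$ is a multi-index
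with $|\gamma|\le m'$. Constants $C$ may depend on $k,m,m'$, but rates of
exponential decay do not. We assume that $p$ is large; for fixed data,
finitely many values of $p$ only affect $C$.

\section{A priori estimates}\label{s1}

We first list the three analytic facts which are taken from the
literature. From them we derive weighted bounds for $P^G_p$, first in
$L^2$ and then pointwise.

\subsection{Spin$^c$ Dirac operator}\label{s1.1}

Let $\bc$ denote Clifford multiplication. For a two-form $R$ put
$\bc(R)=\sum_{a<b}R(e_a,e_b)\bc(e_a)\bc(e_b)$. The Lichnerowicz formula
\cite[Theorem 3.52]{BGV}, \cite[Theorem 2.2]{MM02} is
\begin{equation}\label{1.1}
D_p^2=\nabla^*\nabla+p\,\bc(R^L)+\tfrac14r^X+\bc(R^E+\tfrac12R^{\det}).
\end{equation}
Where $\bJ=J$, one has $\bc(R^L)=4\pi\deg-2\pi n$, with $\deg$ the form
degree. With $\mD=tD_p$, formula \eqref{1.1} gives
\begin{equation}\label{1.2}
\|t\nabla u\|\le C(\|\mD u\|+\|u\|).
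\end{equation}

The second fact is the spectral gap \cite[Theorems 1.1, 2.5]{MM02}, itself
a consequence of \eqref{1.1}:
$\Spec D_p^2\subset\{0\}\cup[2p\nu_0-C_L,\infty)$. Here $\nu_0>0$ is the
minimum of $R^L(w,\overline w)$ over unit vectors $w\in T^{(1,0)}X$, and
$C_L$ depends only on bounds for the curvatures. Thus, with
$4\delta=\sqrt{\nu_0}$ and $p$ large,
\begin{equation}\label{1.3}
\Spec\mD\cap(-4\delta,4\delta)\subset\{0\}.
\end{equation}

The third is the interior Schauder estimate \cite{DN}. Let $\bB_r$ be the
Euclidean ball of radius $r$, and let $q>0$ be non-integral. Let $\Lambda$
be a second order system whose principal part is real, scalar and
uniformly elliptic, and whose coefficients are bounded in the H\"older
space $\cC^q(\bB_2)$. Then
\begin{equation}\label{1.4}
\|u\|_{\cC^{q+2}(\bB_1)}\le
C\big(\|\Lambda u\|_{\cC^q(\bB_2)}+\|u\|_{L^2(\bB_2)}\big).
\end{equation}

If the data depend on $s$, we work near one value $s_0$. We identify the
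bundles for different $s$ by equivariant isometries, namely the polar
parts of the identity maps of $L$ and $E$ and of the projections between
the bundles $T^{(0,1)}X$. The volume forms differ by a factor with bounded
derivatives, which affects no estimate. The map $\mu$ does not depend on
$s$: the form $\omega$ determines $\mu(\xi)$ up to a constant, and the
action on $L$ determines its value at a zero of $\xi^X$. For any object
$u$ depending on $s$ we write
\[
u_\gamma=(t\partial_s)^\gamma u .
\]
The factor $t$ makes
$t\partial_s(t\nabla)=\partial_s\nabla^L+t^2\partial_s\nabla^{\bE}$
bounded. Hence $\mD_\gamma$ is a first order operator in $t\nabla$ with
bounded coefficients.

\subsection{Weighted estimates and proof of Theorem \ref{t0.1}}\label{s1.2}

A \emph{weight} is a $G$-invariant Lipschitz function $\phi$ on $X$ with
$t|d\phi|\le\delta$. Fix $\delta'>0$ so small that $\psi=\delta'|\mu|/t$
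is a weight.

\begin{lemma}\label{l1.1}
For every weight $\phi$,
\begin{equation}\label{1.5}
\|e^\phi(P^G_p)_\gamma e^{-\phi}\|\le C,\qquad
\|e^\psi(P^G_p)_\gamma\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
On the circle $|\lambda|=2\delta$ we have
$\|(\lambda-\mD)^{-1}\|\le1/(2\delta)$. The operator
$e^\phi\mD e^{-\phi}-\mD=-t\bc(d\phi)$ has norm at most $\delta$. Hence
$e^\phi(\lambda-\mD)^{-1}e^{-\phi}$ is uniformly bounded. By \eqref{1.2},
so is $e^\phi\mD_\beta(\lambda-\mD)^{-1}e^{-\phi}$ for $\beta\le\gamma$.
Products of these operators give all the derivatives in $s$ of the
resolvent. Now $P^G_p$ is the product of
$\frac1{2\pi\ii}\oint(\lambda-\mD)^{-1}d\lambda$ and the average over $G$.
The average commutes with $e^\phi$ and does not depend on $s$. This proves
the first bound.

An invariant section $v$ satisfies
\begin{equation}\label{1.6}
t\nabla_{\xi^X}v=\big(2\pi\ii\,t^{-1}\mu(\xi)+t\mu^{\bE}(\xi)\big)v .
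\end{equation}
Take $v=e^\psi u$ with $u\in(\Ker D_p)^G$. Then $\|\mD v\|\le\delta\|v\|$,
so \eqref{1.2} and \eqref{1.6} give $\|\psi v\|\le C_1\|v\|$. The part of
$v$ on $\{\psi>2C_1\}$ therefore has norm at most $\|v\|/2$, and
$\|v\|\le2e^{2C_1}\|u\|$. This is the second bound for $\gamma=0$. In
general, apply the Leibniz rule to $P^G_p=(P^G_p)^{|\gamma|+1}$. Every term
has an undifferentiated factor, and the first bound lets us move $e^\psi$
up to that factor.
\end{proof}

\begin{prop}\label{p1.2}
There is $c>0$ such that, for $j,j'\le m+3$,
\begin{equation}\label{1.7}
|(t\nabla_x)^j(t\nabla_{x'})^{j'}(P^G_p)_\gamma(x,x')|
\le Ct^{-2n}e^{-c(d^X(Gx,x')+|\mu(x)|+|\mu(x')|)/t}.
\end{equation}
If $G$ acts freely on $\overline U$ and $x,x'\in U$, then $t^{-2n}$ may be
replaced by $t^{-N}$.
\end{prop}

\begin{proof}
Let $v=P^G_pu$, with $u$ independent of $s$. Take a chart centered at $x$,
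trivialize $L$ by radial parallel transport for $s=s_0$, and dilate by
$1/t$. The connection form of $L^p$ becomes $t^{-1}\Gamma^L_s(tZ)$, with
$\Gamma^L_{s_0}(0)=0$. So at $s_0$ all the operators $(\mD^2)_\beta$ have
bounded coefficients, with bounded derivatives, on bounded sets.
Differentiate $\mD^2v=0$ in $s$ and apply \eqref{1.4} on shrinking balls.
By induction on $|\gamma|$ we get
\begin{equation}\label{1.8}
|(t\nabla)^jv_\gamma(x)|\le
Ct^{-n}\sum_{\beta\le\gamma}\|v_\beta\|_{L^2(B^X(x,t))}.
\end{equation}
A weight varies by at most $2\delta$ on $B^X(x,t)$. By \eqref{1.5},
\eqref{1.8} and duality, the row $k_x=(t\nabla_x)^j(P^G_p)_\gamma(x,\cdot)$
satisfies
\begin{equation}\label{1.9}
\|e^{-\phi}k_x\|\le Ct^{-n}e^{-\phi(x)},\qquad
\|k_x\|\le Ct^{-n}e^{-\psi(x)}.
\end{equation}

Now differentiate $P^G_p(x,x')=\int_XP^G_p(x,y)P^G_p(x',y)^*\,dv_X(y)$ and
use the Cauchy--Schwarz inequality. The first bound in \eqref{1.9}, with
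the weights $\pm\delta\,d^X(\cdot,Gx')/t$, estimates the left side of
\eqref{1.7} by $Ct^{-2n}e^{-\delta d^X(Gx,x')/t}$. The second estimates it
by $Ct^{-2n}e^{-\psi(x)-\psi(x')}$. The geometric mean gives \eqref{1.7}.

If the action is free on $\overline U$ and $x\in U$, then $X$ contains at
least $t^{-n_0}/C$ disjoint translates of $B^X(x,t)$. So
$\|w\|_{L^2(B^X(x,t))}\le Ct^{n_0/2}\|w\|$ for invariant $w$. Applied to
$w=e^\phi v_\beta$ and $w=e^\psi v_\beta$, this improves \eqref{1.9} by the
factor $t^{n_0/2}$.
\end{proof}

Theorem \ref{t0.1} is the case $\gamma=0$ of \eqref{1.7}.

\section{Rescaling near the reduction}\label{s2}

From here on the hypotheses of Theorem \ref{t0.2} are in force. We express
$\mD^2$ and $P^G_p$ in the dilated chart. Only Taylor's formula and the
chain rule are used.

Let $\sigma=(x_0,s)$, in local coordinates. We now write
$u_\gamma=(t\partial_\sigma)^\gamma u$. Choose, smoothly in $\sigma$, a
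unitary basis of $T_{x_0}X_G$, an orthonormal basis of $N_{G,x_0}$, a unit
vector of $L_{B,x_0}$ and a graded unitary basis of $\bE_{B,x_0}$. Thus
$T_{x_0}B=\bR^N$, with basis $\{e_i\}$.

Take $\var_0$ so small that $\Psi$ is a chart on $\{|Z|<3\var_0\}$ and
that, for $x,x'$ above points $Z,Z'$ of this ball,
\begin{equation}\label{2.1}
d^X(Gx,x')+|\mu(x)|+|\mu(x')|\ge\rho(Z,Z')/C .
\end{equation}
This is possible because $0$ is a regular value of $\mu$. Fix
$\chi\in\cC_0^\infty(\bB_{2\var_0},[0,1])$ equal to $1$ near
$\{|Z|\le\var_0\}$, and put $\chi_t(Z)=\chi(tZ)$.

\subsection{The operator on $B$ and its limit}\label{s2.1}

Let $TY$ be the tangent bundle of the orbits. As in \cite{MZ}, we view
$\mu^F$ as the section $\wi\mu^F$ of $TY\otimes\End F$ given by
$\langle\wi\mu^F,\xi^X\rangle=\mu^F(\xi)$, and similarly for $\mu$. The
derivatives in Theorem \ref{t0.2} (i) are those of these sections. Put
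$\theta=h\kappa^{1/2}$. For an invariant section $u$ supported over the
chart, $\|u\|^2=\int|u|^2\theta^2dZ$, and \eqref{1.6} gives
\[
\|\nabla u\|^2=\int\big(g^{ij}\langle\nabla_iu,\nabla_ju\rangle
+|(2\pi\ii\,p\wi\mu+\wi\mu^{\bE})u|^2\big)\theta^2\,dZ .
\]
Here $g_{ij}$ is the metric of $B$ in the chart. By \eqref{1.1}, the
isometry
\begin{equation}\label{2.2}
u\longmapsto t^{N/2}(\theta u)(tZ)
\end{equation}
therefore carries $\mD^2$ to
\begin{equation}\label{2.3}
\cL_t=-\nabla_{t,i}\,g^{ij}(tZ)\,\nabla_{t,j}
+4\pi^2t^{-2}|\wi\mu|^2(tZ)+F_1(tZ)+t^2F_0(tZ),
\end{equation}
where
\begin{align*}
\nabla_{t,i}&=\partial_i+t^{-1}\Gamma^L_i(tZ)+t\Gamma^{\bE}_i(tZ),\\
F_1&=\bc(R^L)-4\pi\ii\langle\wi\mu,\wi\mu^{\bE}\rangle,\\
F_0&=\tfrac14r^X+\bc(R^E+\tfrac12R^{\det})
-\langle\wi\mu^{\bE},\wi\mu^{\bE}\rangle
+\theta^{-1}\partial_i(g^{ij}\partial_j\theta).
\end{align*}
In a radial trivialization the connection forms are
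\begin{equation}\label{2.4}
\Gamma^F_i(Z)=Z_j\int_0^1R^{F_B}_{uZ}(e_j,e_i)\,u\,du .
\end{equation}

On $M$ we have $d\mu(\xi)=\langle J\xi^X,\cdot\rangle$. Hence $N_G$ lifts
to $J\,TY$, the lift of $TX_G$ is $J$-invariant, and
$\nabla_v\wi\mu=-Jv^\perp$ at $x_0$. Invariant sections of $L$ have zero
vertical derivative on $M$, so
$R^{L_B}_{x_0}(v,w)=-2\pi\ii\langle Jv^0,w^0\rangle$. Since $\wi\mu$
vanishes for $Z^\perp=0$, we can write
\begin{equation}\label{2.5}
\begin{aligned}
|\wi\mu|^2(Z)&=Z^\perp_iZ^\perp_jf_{ij}(Z),& f_{ij}(0)&=\delta_{ij},\\
\Gamma^L_i(Z)&=Z_jb_{ji}(Z),& Z_jb_{ji}(0)&=-\pi\ii\langle JZ^0,e_i\rangle .
\end{aligned}
\end{equation}
Thus $\cL_t$ extends smoothly to $t=0$, where
$\nabla_{0,i}=\partial_i-\pi\ii\langle JZ^0,e_i\rangle$ and
\begin{equation}\label{2.6}
\cL_0=-\sum_i\nabla_{0,i}^2+4\pi^2|Z^\perp|^2-2\pi n+4\pi\deg .
\end{equation}
This operator does not depend on $\sigma$. It is the sum of a Landau
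Hamiltonian in $Z^0$, a harmonic oscillator in $Z^\perp$, and $4\pi\deg$.
As is classical (see \cite[\S4.1]{MM07} for the first summand), its
spectrum is $4\pi\bN$, and the orthogonal projection onto its null space
has the kernel
\[
\mP_0=P\,I_{\bC\otimes E_B}.
\]

\subsection{Taylor expansion of $\cL_t$}\label{s2.2}

Put $V_t=\chi_t(\cL_t-\cL_0)$, an operator on $\bR^N$. For a point $Y$ of
any Euclidean space, put
\[
\eta(Y)=t(1+|Y|)^2 .
\]
This will be the effective small parameter. Note that $\eta(Y)\le1$ implies
$t|Y|\le\sqrt t$, so the cut-off plays no role in that region.

\begin{lemma}\label{l2.1}
There are operators $\mO_r$ of order at most $2$, with polynomial
coefficients and of parity $(-1)^r$ under $Z\mapsto-Z$, with the following
property. For $1\le r\le k+1$, write either of
\[
t^r\mO_r,\qquad V_t-\sum_{j=1}^{r-1}t^j\mO_j
\]
as $\sum_{|\alpha|\le2}a_\alpha\nabla_0^\alpha$. Then, for some $l$, the
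$a_\alpha$ and their derivatives of order $\le m+1$ in $Z$ and $\le m'$ in
$\sigma$ are $O\big(\eta^r(1+\eta)^l(1+|Z^\perp|)^2\big)$. The coefficients
of $\mO_r$ are polynomials in the quantities listed in Theorem
\ref{t0.2} {\rm(i)}.
\end{lemma}

\begin{proof}
Let $\mO_r$ be the Taylor coefficients of $\cL_t$ at $t=0$. Their parity
follows from the invariance of \eqref{2.3} under $(t,Z)\mapsto(-t,-Z)$. By
\eqref{2.3} and \eqref{2.5}, the coefficient of $\nabla_0^\alpha$ in
$\cL_t$ is a sum of products of factors
\begin{equation}\label{2.7}
t,\qquad tZ_j,\qquad f(tZ),\qquad Z_j\big(f(tZ)-f(0)\big),
\end{equation}
with $f$ smooth, and of at most two factors $Z_j^\perp$. Expand a factor
\eqref{2.7} in $t$. Its term of order $r\ge1$, and its remainder after
order $r-1$, are $O(t^r(1+|Z|)^{r+1})=O(\eta^r)$. The same holds for their
$Z$-derivatives of order $i$, provided $f$ is bounded in
$\cC^{\max(r,i)}$. Derivatives in $\sigma$ only change $f$. Multiplying the
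expansions gives the estimate; the cut-off is harmless because $\eta\ge1$
where $\chi_t\ne1$.

For the last assertion, give $R^{TB}$ order $2$, and give $A$ and each
covariant derivative order $1$. We claim that the Taylor coefficient of
degree $r$ of $g_{ij}$ is a universal polynomial of order $r$. Along
$Z^\perp=0$ we have normal coordinates of $X_G$ and a radial frame of
$N_G$. There the expansions of the metric and of the connection form
$\Gamma^{N_G}$ are given by the curvatures of $TX_G$ and $N_G$
\cite[Propositions 1.18, 1.28]{BGV}. These curvatures are the diagonal
blocks of $R^{TB}-A\wedge A$. Along the geodesic
$u\mapsto(Z^0,uZ^\perp)$, the fields $\partial/\partial Z^0_i$ and
$u\,\partial/\partial Z_j^\perp$ are Jacobi fields. Their initial
derivatives are $(\Gamma^{N_G}+A)(\partial/\partial Z^0_i)Z^\perp$ and
$e_j^\perp$. Solving the Jacobi equation by power series proves the claim,
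since each $R^{TB}$ comes with two factors $Z$, and each $A$ or derivative
with one.

Now read off $\mO_r$ from \eqref{2.3} and \eqref{2.4}, using
$\wi\mu(0)=0$. It involves $r$ derivatives of $g_{ij}$, $h$, $R^{L_B}$ and
$R^L$, then $r+1$ derivatives of $\wi\mu$ and $r-1$ derivatives of
$\wi\mu^{\bE}$, and $r-2$ derivatives of $R^{\bE_B}$, $r^X$, $R^{\det}$ and
$R^E$.
\end{proof}

\subsection{The rescaled kernel}\label{s2.3}

A \emph{kernel} will be a smooth function $K$ of $Y=(Z,Z')\in\bR^{2N}$ with
values in $\End(\bE_B)_{x_0}$. Products of kernels are compositions with
respect to $dZ$, and $K^*(Z,Z')=K(Z',Z)^*$. The connections $\nabla_t$ and
$\nabla_0$ act on kernels, by the dual connection in $Z'$. Set
\begin{equation}\label{2.8}
\mP_t(Z,Z')=t^N(\chi\theta)(tZ)\,(\chi\theta)(tZ')\,
P^G_p(\Psi(tZ),\Psi(tZ')).
\end{equation}
This is the kernel of $\chi P^G_p\chi$ under the isometry \eqref{2.2}.

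\begin{prop}\label{p2.2}
There is $c_0>0$ such that, for $|\alpha|\le m+3$,
\begin{equation}\label{2.9}
\begin{split}
|\nabla_0^\alpha(\mP_t)_\gamma|&\le C(1+\eta)^{|\alpha|}e^{-2c_0\rho},\\
|\partial_Y^\alpha(\mP_t)_\gamma|&\le C(1+|Y|)^{|\alpha|}e^{-2c_0\rho}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Together with $\partial_s$, the connections define a connection over the
space of triples $(s,x,x')$. Proposition \ref{p1.2} bounds the iterated
derivatives $t\nabla$ of $P^G_p$ for this connection; their order is
immaterial, because the commutators are bounded. Pull back to the space of
$(\sigma,Z,Z')$ and dilate. By the chain rule and \eqref{2.1}, the iterated
derivatives of $\mP_t$ by $\nabla_t$ and $t\nabla_{\partial_\sigma}$ are
$O(e^{-3c_0\rho})$ for some $c_0>0$.

Let $\Gamma^L_\sigma$ be the $d\sigma$-component of the connection form of
$L_B$. On kernels,
\[
t\nabla_{\partial_\sigma}=t\partial_\sigma
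+t^{-1}\big(\Gamma^L_\sigma(tZ)-\Gamma^L_\sigma(tZ')\big)+O(t),
\]
where the last term comes from $\bE_B$. The terms of order zero and their
derivatives are $O(1+|Z-Z'|)$, and the exponential absorbs such factors.
Hence $|\nabla_t^\alpha(\mP_t)_\gamma|\le Ce^{-2c_0\rho}$. Finally, on the
support of $\mP_t$ we have $\nabla_t-\nabla_0=O(\eta)$ and
$\nabla_t-\partial=O(1+|Y|)$, with the same bounds for the derivatives of
these differences.
\end{proof}

\section{The asymptotic expansion}\label{s3}

We introduce a filtration which measures the order of a kernel, and show
that inverting the left side of \eqref{0.5} respects it. We then establish
\eqref{0.5} and run the induction. Throughout, $q=m+\frac12$.

\subsection{A filtration on kernels}\label{s3.1}

On $\bR^{2N}$ we have $\nabla_{0,v}=\partial_v+\ii\,\Omega(Y,v)$ for a real
bilinear form $\Omega$. The translations
$K^a(Y)=e^{\ii\,\Omega(a,Y)}K(a+Y)$ commute with $\nabla_0$. For $b\ge0$
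put
\[
|K|_b(a)=\|K^a\|_{\cC^b(\bB_1)} .
\]
For integral $b$ this is equivalent, uniformly in $a$, to the supremum of
the $|\nabla_0^\alpha K|$, $|\alpha|\le b$, over $a+\bB_1$. Moreover,
\begin{equation}\label{3.1}
|\partial^\alpha K(a)|\le C(1+|a|)^{|\alpha|}\,|K|_{|\alpha|}(a).
\end{equation}

\begin{defn}\label{d3.1}
A family of kernels $K$, indexed by $(t,\sigma)$, belongs to $\mF^b_j$ if
for every $c<c_0$ there are $C$ and $l$ such that
\[
|K|_b\le C\eta^j(1+\eta)^le^{-c\rho}\quad\text{on }\bR^{2N}.
\]
\end{defn}

Clearly $\mF^b_{j+1}\subset\mF^b_j$ and $t\mF^b_j\subset\mF^b_{j+1}$. To
show that an element of $\mF_0^b$ lies in $\mF^b_j$, it suffices to look at
the region $\eta\le1$. There $\rho\le2t^{-1/2}$, so for any $c'>0$,
\begin{equation}\label{3.2}
K\in\mF^b_0,\quad |K|_b=O(e^{-c'/t})\text{ on }\{\eta\le1\}
\quad\Longrightarrow\quad K\in\bigcap_j\mF^b_j .
\end{equation}

For a kernel $K$ and a differential operator $\mO$ on $\bR^N$, put
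\[
\Pi K=\mP_0K\mP_0,\qquad \wh\mO K=\mO K+(\mO K^*)^* .
\]
Thus $\wh\mO$ is the sum of the actions of $\mO$ in the two variables. For
every $b$ we have
\begin{equation}\label{3.3}
\mF^0_i\,\mF^0_j\subset\mF^0_{i+j},\qquad
\mP_0\in\mF^b_0,\qquad \Pi\,\mF^0_j\subset\mF^b_j .
\end{equation}
The first inclusion follows from
\[
\rho(Z,Z')\le\rho(Z,Z'')+\rho(Z'',Z'),\qquad |Z-Z''|\le\rho(Z,Z''):
\]
a small part of the exponential absorbs the powers of $|Z-Z''|$ and makes
the integral over $Z''$ converge. Next, $\nabla_0^\alpha P/P$ is a
polynomial in $Z^0-Z'^0$, $Z^\perp$ and $Z'^\perp$, so
$\nabla_0^\alpha\mP_0=O(e^{-c\rho})$ for every $c$. This gives the second
assertion. It also gives the third, since derivatives of $\Pi K$ fall on
$\mP_0$.

By Lemma \ref{l2.1}, for $1\le r\le k+1$,
\begin{equation}\label{3.4}
t^r\partial_\sigma^\gamma\wh\mO_r\quad\text{and}\quad
\partial_\sigma^\gamma\Big(\wh V_t-\sum_{i=1}^{r-1}t^i\wh\mO_i\Big)
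\quad\text{map }\mF^{q+2}_j\text{ to }\mF^q_{j+r}.
\end{equation}

\subsection{The model operator and the coefficients $P^{(r)}$}\label{s3.2}

The left side of \eqref{0.5} is $\mH S$, where
\[
\mH=\wh\cL_0+\Pi .
\]
Call a kernel \emph{tempered} if each of its derivatives grows at most
polynomially; no uniformity in $t$ is asked for. Compactly supported
kernels and polynomial multiples of $P$ are tempered. We decrease $c_0$ so
that the next lemma holds.

\begin{lemma}\label{l3.2}
If $c_0$ is small enough, then $\mH$ is injective on tempered kernels, and
a family of tempered kernels with $\mH K\in\mF^q_j$ lies in $\mF_j^{q+2}$.
\end{lemma}

\begin{proof}
On $L^2(\bR^{2N})$, the operator $\wh\cL_0$ has spectrum $4\pi\bN$, and
$\Pi$ is the orthogonal projection onto its null space. Hence $\mH\ge1$.

Fix $a\in\bR^{2N}$ and put $\phi=-2c_0(1+|Y-a|^2)^{1/2}$. The integral
kernel of $\Pi$ is $O(e^{-\pi|Y-Y'|^2/2})$, so the Schur test gives
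$\|e^\phi\Pi e^{-\phi}-\Pi\|\le Cc_0$, with $C$ depending only on $N$. The
function $u=e^\phi K$ is in the Schwartz class. Integrating by parts, we
get for small $c_0$
\[
{\rm Re}\,\langle e^\phi\mH K,u\rangle
\ge\langle\mH u,u\rangle-\big\||d\phi|u\big\|^2-Cc_0\|u\|^2
\ge\tfrac12\|u\|^2 .
\]
Thus $\|e^\phi K\|\le2\|e^\phi\mH K\|$, and $\mH$ is injective.

Let $|\mH K|\le Cw$, where $w=\eta^j(1+\eta)^le^{-c\rho}$ and $c<c_0$.
Since
\[
w(Y)\le w(a)(1+|Y-a|)^{2j+2l}e^{2c|Y-a|},
\]
we obtain $\|K\|_{L^2(a+\bB_2)}\le Cw(a)$. Also $\Pi\mH=\Pi$, so
$\wh\cL_0K=(1-\Pi)\mH K$ lies in $\mF^q_j$ by \eqref{3.3}. After
translation by $a$, only the potential of $\wh\cL_0$ depends on $a$, and it
is $O((1+\rho(a))^2)$ in $\cC^q(\bB_2)$. Apply \eqref{1.4} to $K^a$ on balls
of radius comparable to $(1+\rho(a))^{-1}$. This gives the required bound
for $|K|_{q+2}(a)$ up to a power of $1+\rho(a)$, which is absorbed because
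$c<c_0$ is arbitrary.
\end{proof}

Consider the kernels $QP$ with $Q$ a matrix-valued polynomial. The
functions $\nabla_{0,i}P/P$ are linear, and the scalar part of $\cL_0$
annihilates $P$. So $\wh\cL_0$ preserves this class and does not raise the
degree of $Q$. As a function of $Z''$, the quotient
$P(Z,Z'')P(Z'',Z')/P(Z,Z')$ is a Gaussian of integral $1$, with fixed
covariance and with complex mean linear in $(Z,Z')$. So the class is closed
under composition, and $\Pi$ does not raise the degree either.

Thus $\mH$ is an injective endomorphism of each finite-dimensional space
$\{QP:\deg Q\le j\}$, and hence is invertible there. We may therefore define
$P^{(r)}=\mQ_rP$ by $P^{(0)}=\mP_0$ and
\begin{equation}\label{3.5}
\mH P^{(r)}=-\sum_{j=1}^r\wh\mO_jP^{(r-j)}
-\sum_{j=1}^{r-1}\Pi\big(P^{(j)}P^{(r-j)}\big).
\end{equation}
The operator $\mH$ is universal and commutes with $Y\mapsto-Y$. By Lemma
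\ref{l2.1}, $\mQ_r$ has the parity of $r$ and satisfies Theorem \ref{t0.2}
(i). Induction on $r$, with \eqref{3.3}, \eqref{3.4} and Lemma \ref{l3.2},
gives
\begin{equation}\label{3.6}
t^r\partial_\sigma^\gamma P^{(r)}\in\mF^{q+2}_r\qquad(r\le k).
\end{equation}

\subsection{The quadratic equation}\label{s3.3}

Set
\[
S=\mP_t-\mP_0,\qquad T=\sum_{r=1}^kt^rP^{(r)},\qquad
\mE(K)=\mH K+\wh V_t(\mP_0+K)+\Pi(K^2).
\]
By Proposition \ref{p2.2}, $S_\gamma\in\mF_0^{q+2}$. The recursion
\eqref{3.5} says that the terms of order at most $k$ in $\mE(T)$ cancel. So
\eqref{3.3}, \eqref{3.4} and \eqref{3.6} give
\begin{equation}\label{3.7}
\partial_\sigma^\gamma\mE(T)\in\mF^q_{k+1}.
\end{equation}
The next lemma is the precise form of \eqref{0.5}.

\begin{lemma}\label{l3.3}
We have $\mE(S)_\gamma\in\mF^q_j$ for every $j$.
\end{lemma}

\begin{proof}
Since $\mP_t^2-\mP_t=\mP_0S+S\mP_0+S^2-S$, we have
$\Pi(\mP_t^2-\mP_t)=\Pi(S+S^2)$. Hence
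\begin{equation}\label{3.8}
\mE(S)=(\wh\cL_0+\wh V_t)\mP_t+\Pi(\mP_t^2-\mP_t).
\end{equation}
The first term and its derivatives by $t\partial_\sigma$ lie in $\mF^q_0$.
They vanish for $t|Y|<\var_0$, because $D_p^2P^G_p=0$ and $\mP_t^*=\mP_t$.

The kernel $\mP_t-\mP_t^2$ and its derivatives by $t\partial_\sigma$ lie in
$\mF^0_0$. This kernel represents $\chi P^G_p(1-\chi^2)P^G_p\chi$. If
$\eta(Y)\le1$, the orbit above $tZ$ stays at distance at least $1/C$ from
the support of $1-\chi^2$. By \eqref{1.7}, the kernel and its derivatives
are then $O(e^{-c'/t})$. Now apply \eqref{3.2} and \eqref{3.3}.
\end{proof}

Equation \eqref{0.5} would also hold if $\mP_t$ were zero. The spectral gap
selects the right solution.

\begin{lemma}\label{l3.4}
We have $S\in\mF^{q+2}_1$.
\end{lemma}

\begin{proof}
We have $\mH S=\wh\cL_0\mP_t+\Pi S$. By the previous proof and \eqref{3.4},
$\wh\cL_0\mP_t\in\mF^q_1$. In view of Lemma \ref{l3.2}, \eqref{3.3} and
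$\Pi^2=\Pi$, it suffices to show that $\Pi S\in\mF^0_1$. We may assume that
$\eta=\eta(Z,Z')$ is bounded.

For unit vectors $e,e'$ put $v=\mP_0(\cdot,Z)e$ and $v'=\mP_0(\cdot,Z')e'$.
Let $w,w'$ be the invariant sections on $X$ which correspond to
$\chi_tv,\chi_tv'$ under \eqref{2.2}. Then
\begin{equation}\label{3.9}
\begin{split}
-\langle(\Pi S)(Z,Z')e',e\rangle&=\langle(1-\mP_t)v',v\rangle\\
&=\langle(1-\chi_t^2)v',v\rangle+\langle(1-P^G_p)w',(1-P^G_p)w\rangle .
\end{split}
\end{equation}
Where $\chi_t\ne1$, the Gaussians $v,v'$ and their derivatives are
exponentially small in $L^2$. Since $w$ is invariant and $\cL_0v=0$, the
gap \eqref{1.3} and Lemma \ref{l2.1} give
\[
\|(1-P^G_p)w\|\le C\|\mD^2w\|=C\|V_tv+[\cL_t,\chi_t]v\|\le C\eta .
\]
The same holds for $w'$. Hence $|\Pi S|\le C\eta^2$. On the other hand,
$|\Pi S|\le Ce^{-2c_0\rho}$ by \eqref{2.9} and the Gaussian decay of
$\mP_0$. The geometric mean of these two bounds is $C\eta e^{-c_0\rho}$.
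\end{proof}

\begin{prop}\label{p3.5}
The remainder $W=\mP_t-\sum_{r=0}^kt^rP^{(r)}$ satisfies
\[
W_\gamma\in\mF^{q+2}_{k+1+|\gamma|}.
\]
\end{prop}

\begin{proof}
We have $W=S-T$. We know that $W_\gamma\in\mF^{q+2}_0$, and that $W$ and $T$
lie in $\mF_1^{q+2}$. Subtracting the two equations gives
\begin{equation}\label{3.10}
\mH W=\mE(S)-\mE(T)-\wh V_tW-\Pi(TW+WT+W^2).
\end{equation}
Suppose that $W\in\mF^{q+2}_j$ with $j\le k$. The right side then lies in
$\mF^q_{j+1}$, by Lemma \ref{l3.3}, \eqref{3.7}, \eqref{3.4} and
\eqref{3.3}. So $W\in\mF^{q+2}_{j+1}$ by Lemma \ref{l3.2}. Repeating this
step proves the case $\gamma=0$.

For $\gamma\ne0$, argue by induction on $|\gamma|$ and apply
$(t\partial_\sigma)^\gamma$ to \eqref{3.10}. Each factor $t$ raises the
filtration index by one. So $\mE(T)_\gamma\in\mF^q_{k+1+|\gamma|}$ and
$T_\beta\in\mF^{q+2}_{1+|\beta|}$, and $(\wh V_t)_\beta$ raises the index by
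$1+|\beta|$. By the induction hypothesis, all terms which do not contain
$W_\gamma$ lie in $\mF^q_{k+1+|\gamma|}$. The other terms on the right are
\[
-\wh V_tW_\gamma-\Pi(SW_\gamma+W_\gamma S),
\]
and their index exceeds that of $W_\gamma$ by one. The same step as before,
started from $j=0$, raises the index of $W_\gamma$ to $k+1+|\gamma|$.
\end{proof}

\subsection{Proof of Theorem \ref{t0.2}}\label{s3.4}

Part (i) was proved in Section \ref{s3.2}. For (ii), we claim that for
$|\alpha|\le m$,
\begin{equation}\label{3.11}
|\partial_Y^\alpha W_\gamma|\le
C\eta^{k+1+|\gamma|}(1+|Y|)^{|\alpha|}e^{-c_0\rho/2}.
\end{equation}
Where $\eta\le1$, this is Proposition \ref{p3.5} together with \eqref{3.1}.
Where $\eta\ge1$, each term of $W$ satisfies \eqref{3.11} separately. For
$\mP_t$ this is \eqref{2.9}. For $t^rP^{(r)}$, divide \eqref{3.6} by $t^r$
and let $t\to0$, which gives
$|\partial^\gamma_\sigma P^{(r)}|_{q+2}\le C(1+|Y|)^{2r}e^{-c_0\rho/2}$.

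Dividing \eqref{3.11} by $t^{|\gamma|}$, we get
\begin{equation}\label{3.12}
|\partial_Y^\alpha\partial_\sigma^\gamma W|\le
Ct^{k+1}(1+|Y|)^{2(k+1+|\gamma|)+|\alpha|}e^{-c_0\rho/2}.
\end{equation}
Now use $1+|Y|\le(1+|Z^0|+|Z'^0|)(1+\rho)$ and replace $Y$ by
$(\sqrt pZ,\sqrt pZ')$. By \eqref{2.8} we obtain \eqref{0.4}, with
$c=c_0/4$.

We have differentiated in $x_0$ by means of local frames. A covariant
derivative differs from $\partial_\sigma$ by a vector field linear in $Y$
and a bounded term of order zero. Using \eqref{3.12} with $(m+j,m'-j)$ in
place of $(m,m')$, for $0\le j\le m'$, we get the same bound for covariant
derivatives. This substitution does not increase $\ell$.

For (iii), derivatives in $s$ are already included in \eqref{3.12}, so it
remains to count derivatives. Let the data be bounded in $\cC^\ell$, in the
sense of (iii). The chart $\Psi$ solves ordinary differential equations with
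coefficients in $\cC^{\ell-1}$, so it is bounded in $\cC^{\ell-1}$ as a
function of $(\sigma,Z)$. Hence $g_{ij}$, $\theta$, the curvatures and the
connection forms are bounded in $\cC^{\ell-2}$, as are the coefficients of
\eqref{1.1}. Propositions \ref{p1.2} and \ref{p2.2} use at most
$m+3+m'\le\ell-2$ derivatives of these. The functions $f$ in \eqref{2.7} are
bounded in $\cC^{\ell-4}$, the least regular being $F_0$. Lemma \ref{l2.1}
uses $\max(k,m)+1+m'=\ell-4$ derivatives of them. Section \ref{s3} uses the
data only through these three statements and the gap \eqref{1.3}, whose
constants are uniform. This proves (iii).
\qed

\begin{rem}\label{r3.7}
In (iii) one may also let $\omega$ vary, provided that $\nu_0$ stays bounded
below and that $M$ stays in a compact subset of the set where $G$ acts
freely. Then $\sigma$ denotes local coordinates on the set of pairs
$(x_0,s)$, and the proof is unchanged. If $0<n_0<n$, the variation of $X_G$
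costs one more derivative in $\Psi$. In that case $n\ge2$, and
$\ell+1\le2n+k+m+m'+3$ still holds.
\end{rem}

\section{The coefficient $\Phi_1$}\label{s4}

This Section proves Theorem \ref{t0.4}; nothing in it is needed for Theorem
\ref{t0.2}. We first integrate $P^G_p(x,x)$ along the orbits of the
complexified group, as was done for norms of sections by Charles \cite{Ch06}
and by Hall and Kirwin \cite{HK}. We then compare with the integral along
normal geodesics. The two steps contribute $\frac1{2\pi}$ and $\frac1{4\pi}$
to the factor $\frac3{4\pi}$ in \eqref{0.7}.

\subsection{Integration along the complex orbits}\label{s4.1}

We use two classical facts. The first is the local structure of a K\"ahler
reduction \cite{GS}. The actions extend holomorphically to the
complexification of $G$, and $(y,\xi)\mapsto\exp(\ii\,\xi)y$ identifies
$M\times\{|\xi|<\var\}$ with a neighborhood of $M$, which we take as $U$.
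The projection $\varpi:U\to X_G$ is a holomorphic submersion. The action
identifies $L$ and $E$ with $\varpi^*L_G$ and $\varpi^*E_G$, and the
invariant holomorphic sections of $L^p\otimes E$ over $U$ form the space
$\mathcal V_p=\varpi^*H^0(X_G,L_G^p\otimes E_G)$.

The second is the formula of Lu \cite{Lu} and Wang \cite{Wa} (see
\cite[Theorems 1.1, 1.3]{DLM}). The Bergman kernel of $L_G^p\otimes E_G$ on
the diagonal is
\begin{equation}\label{4.1}
p^{n-n_0}\big(\Id+p^{-1}b_1+O(p^{-2})\big),\qquad
b_1=\frac1{8\pi}r^{X_G}+\frac1{2\pi}R^{E_G}(w_j,\overline w_j),
\end{equation}
uniformly when the metric of $E_G$ stays in a $\cC^\infty$-compact set.

On invariant holomorphic sections of a bundle $F$ we have
$\nabla_{J\xi^X}=\ii\,\mu^F(\xi)$. For $F=L$ this gives
$h^L=e^{-2\pi|\xi^X|^2+O(|\xi|^3)}\varpi^*h^{L_G}$ at $(y,\xi)$. Laplace's
method in the fibers of $\varpi$ then yields
\[
\|\varpi^*u\|^2_{L^2(U)}=\int_{X_G}\langle H_pu,u\rangle\,dv_{X_G},\qquad
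H_p=(2p)^{-\frac{n_0}2}\,\wi h^2\big(\Id+O(p^{-1})\big)
\text{ in }\cC^\infty .
\]
Constant multiples of a metric have the same Bergman kernel. Multiplying
$h^{E_G}$ by $\wi h^2$ adds $\Delta_{X_G}\log\wi h$ to
$R^{E_G}(w_j,\overline w_j)$. So the diagonal Bergman kernel for the metric
$\langle H_p\cdot,\cdot\rangle$ is
\begin{equation}\label{4.2}
B_p=p^{n-n_0}\Big(\Id+p^{-1}\big(b_1+\tfrac1{2\pi}\Delta_{X_G}\log\wi h\big)
+O(p^{-2})\Big).
\end{equation}

For large $p$, Kodaira's vanishing theorem gives
$(\Ker D_p)^G=H^0(X,L^p\otimes E)^G$. By \eqref{1.5}, restriction from this
space to $\mathcal V_p$ preserves norms up to a factor
$1+O(e^{-c\sqrt p})$. It is also surjective. Indeed, let
$\zeta\in\cC_0^\infty(U)$ be invariant and equal to $1$ near $M$. For
$u\in\mathcal V_p$, both $(1-\zeta)u$ and $D_p(\zeta u)$ are
$O(e^{-cp})\|u\|$ in $L^2(U)$. By \eqref{1.3}, so is $u-P^G_p(\zeta u)$.
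Hence no $u\ne0$ is orthogonal to the image. Consequently, for an orthonormal
basis $\{u_i\}$ of $\mathcal V_p$,
\begin{equation}\label{4.3}
P^G_p(x,x)=\sum_iu_i(x)\otimes u_i(x)^*+O(p^{-\infty})\quad\text{on }U.
\end{equation}
For $f\in\cC^\infty(X_G,\End E_G)$ we conclude that
\begin{equation}\label{4.4}
\int_U\tr[\varpi^*f\cdot P^G_p(x,x)]\,dv_X
=\int_{X_G}\tr[fB_p]\,dv_{X_G}+O(p^{-\infty}).
\end{equation}

\subsection{Proof of Theorem \ref{t0.4}}\label{s4.2}

For $Z\in N_{G,x_0}$, expand
$(\varpi^*f)(Z)=f+f_1(Z)+f_2(Z)+O(|Z|^3)$ in the parallel trivialization. By
Theorem \ref{t0.2}, the coefficient of $p^{n-n_0-1}$ on the left of
\eqref{4.4} is the integral over $X_G$ of
\begin{equation}\label{4.5}
\tr[f\Phi_1]+\int_{N_G}\tr\big[f_1(Z)\mQ_1(Z,Z)+f_2(Z)\big]\,
2^{\frac{n_0}2}e^{-2\pi|Z|^2}dZ .
\end{equation}

The identification $\iota:\varpi^*E_G\to E$ equals $\Id+a(Z)+O(|Z|^2)$, where
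$a(J\xi^X)=\ii\,\mu^E(\xi)$ is self-adjoint. Since $d\varpi(Z)=0$, we have
$f_1=[a,f]$. By \eqref{4.2} and \eqref{4.3}, $P^G_p(x,x)$ is a scalar multiple
of $\iota(\Id+O(p^{-1}))\iota^*$, up to $O(p^{-\infty})$. So
$\mQ_1(Z,Z)-2a(Z)$ is scalar, and $\tr[f_1\mQ_1]=0$.

Put $\varphi=\varpi^*\tr f$, a function on $U$. Geodesics of $B$ lift to
geodesics of $X$, so $\tr f_2(Z)=\frac12\Hess\varphi(Z,Z)$. The Gaussian in
\eqref{4.5} has variance $1/(4\pi)$ in each direction. Hence the integral in
\eqref{4.5} equals $\frac1{8\pi}\Hess\varphi(e_j^\perp,e_j^\perp)$, for an
orthonormal basis $\{e_j^\perp\}$ of $N_G$.

The function $\varphi$ is constant on the fibers of $\varpi$, which are
complex, so $\partial\overline\partial\varphi(e_j^\perp,Je_j^\perp)=0$. As $X$
is K\"ahler, this gives
\[
\Hess\varphi(e_j^\perp,e_j^\perp)=-\Hess\varphi(Je_j^\perp,Je_j^\perp)
=-\langle d\varphi,d\log h^2\rangle .
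\]
The last equality holds because the $Je_j^\perp$ form an orthonormal basis of
$TY$. The sum is thus the logarithmic derivative of the volume of the orbit
along the invariant vector field ${\rm grad}\,\varphi$.

Therefore \eqref{4.5} equals
$\tr[f\Phi_1]-\frac1{4\pi}\langle d\tr f,d\log\wi h\rangle$. Integrate by
parts over $X_G$ and compare with \eqref{4.2} and \eqref{4.4}. Since $f$ is
arbitrary,
\[
\Phi_1-\frac1{4\pi}\Delta_{X_G}\log\wi h
=b_1+\frac1{2\pi}\Delta_{X_G}\log\wi h ,
\]
which is \eqref{0.7}.
\qed

\end{document}
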